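\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newcommand{\T}{\mathcal T}
\newcommand{\Hb}{\mathcal H}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Lad}{Lad}
\DeclareMathOperator{\Ext}{Ext}

\title{Optimal stability of Teichm\"uller quasigeodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mosher and Bowditch showed that a cobounded lipschitz path in the Teichm\"uller space of a closed surface stays near a geodesic if its hyperbolic plane bundle is Gromov hyperbolic. We remove the coboundedness hypothesis and find the optimal bound. If the surface has genus $g$ and the bundle is $\delta$--hyperbolic, then the path is within distance $Cg\delta^2$ of a geodesic, where $C$ depends only on the lipschitz constant. Examples show that $g\delta^2$ is the right order in both variables at once. For paths with systole at least $\eps$ we also obtain the bound $Cg\delta\log(g\delta/\eps)$.
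\end{abstract}

\section{Introduction}

\subsection{Stability with constants}

In a $\delta$--hyperbolic space, a quasigeodesic with fixed constants stays within $O(\delta)$ of a geodesic. The Teichm\"uller space $\T$ of a closed oriented surface $S$ of genus $g\ge2$ is not hyperbolic, and its quasigeodesics need not be stable. Mosher \cite[Theorem 1.1]{Mo} and, independently, Bowditch \cite{Bo1} found a criterion for stability: if $\gamma$ is a cobounded lipschitz path in $\T$ and the hyperbolic plane bundle over $\gamma$ is $\delta$--hyperbolic, then $\gamma$ is a quasigeodesic within some Hausdorff distance $A$ of a geodesic. This result is a main step in the proof that hyperbolic surface group extensions come from convex cocompact groups \cite{FM}. Hamenst\"adt \cite{Ha} related such extensions to the curve graph, and Pal \cite{Pa} adapted Mosher's theorem to punctured surfaces.

To my knowledge, every version of the criterion assumes coboundedness, and none estimates $A$. Mosher's constant comes from a compactness argument. It depends in an unspecified way on $g$, on $\delta$, and on a compact subset of moduli space.

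\begin{problem}
Is coboundedness needed? How does the best value of $A$ grow with $g$ and $\delta$?
\end{problem}

Let $I\subset\R$ be a closed interval, possibly unbounded. A \emph{$K$--lift} of a path $\gamma\colon I\to\T$ is a family of hyperbolic metrics $h_t$ on $S$, with $h_t$ representing $\gamma(t)$, such that
\begin{equation}\label{eq:lift}
h_t\le e^{2K|s-t|}h_s\qquad(s,t\in I).
\end{equation}
Its \emph{bundle} is $\Hb_\gamma=\widetilde S\times I$ with the length metric of $dt^2+h_t$. A path with a $K$--lift is $K$--lipschitz. Conversely, every piecewise smooth $\rho$--lipschitz path, cobounded or not, has a $3\rho$--lift, and the choice of lift affects $\Hb_\gamma$ only by a uniform quasi-isometry (Section~\ref{s:surf}). The bundles of \cite{Mo} are of this form, by \cite[Lemma 4.1]{FM}.

\begin{theorem}[Quantitative stability]\label{main}
For each $K\ge1$ there is a constant $C$, independent of the genus, with the following property. Suppose that $\gamma\colon I\to\T$ has a $K$--lift whose bundle is $\delta$--hyperbolic, where $\delta\ge2$.
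\begin{enumerate}
\item If $I$ has length at least $C\delta$, then every $\gamma(t)$ has systole at least $e^{-C\delta}$.
\item For all $s,t\in I$ we have $d_\T(\gamma(s),\gamma(t))\ge |s-t|/(C\delta)-C\delta$.
\item For all $a<b$ in $I$, the Hausdorff distance between $\gamma[a,b]$ and the Teichm\"uller geodesic from $\gamma(a)$ to $\gamma(b)$ is at most
\[A=Cg\delta^2.\]
If $I$ is unbounded, then $\gamma(I)$ is within Hausdorff distance $A$ of a geodesic ray or line, which shares the finite endpoint of $\gamma$ if there is one.
\item If every $\gamma(t)$ has systole at least $\eps\in(0,1]$, then (3) also holds with $A=Cg\delta\log(g\delta/\eps)$.
\end{enumerate}
\end{theorem}

Coboundedness is thus a conclusion of the theorem. Combining (1) with \cite[Corollary 1.2]{Mo} gives the following.

\begin{corollary}
For a piecewise smooth lipschitz path $\gamma\colon\R\to\T$ the following are equivalent: $\Hb_\gamma$ is hyperbolic; $\Hb_\gamma$ is quasi-isometric to $\mathbf H^3$; $\gamma$ is a cobounded quasigeodesic at finite Hausdorff distance from a geodesic.
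\end{corollary}

\subsection{Sharpness}

The Morse lemma might suggest that $A$ should be linear in $\delta$. It is not.

\begin{theorem}[The bound is optimal]\label{sharp}
There are universal constants $K,C$ such that for all integers $g\ge C$, $D\ge C$ and $1\le w\le D$, there is a path $\gamma\colon\R\to\T$ in genus $g$ with these properties.
\begin{enumerate}
\item It has a $K$--lift whose bundle is $CD$--hyperbolic.
\item The infimum of the systole along $\gamma$ lies between $e^{-6w}/C$ and $Ce^{-w}$.
\item For some $a<b$, the Hausdorff distance between $\gamma[a,b]$ and the geodesic with the same endpoints is at least $gDw/C$.
\end{enumerate}
\end{theorem}

Taking $w=D$ shows that parts (1) and (3) of Theorem~\ref{main} are optimal up to the value of $C$, for all $g$ and $\delta$ above a universal threshold.

\paragraph{Remark} The examples also show that part (4) is optimal when $e^{-\delta}\le\eps\le1/(g\delta)$. For fixed small $\eps$ they give the lower bound $g\delta/C$, against the upper bound $Cg\delta\log(g\delta)$. I do not know whether this last logarithm is needed.

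\subsection{An outline of the proof of Theorem \ref{main}}

We use neither ending laminations nor compactness in moduli space. The main step, Proposition~\ref{width}, is a coarse form of Thurston's diameter bound for pleated surfaces: when the leaves of a finite lamination are straightened in $\Hb_\gamma$, they project to a subinterval of $I$ of length $L=O(g\delta^2)$. Kent and Leininger \cite{KL} proved a related width bound for hyperbolic extensions. Their bound is not explicit, and its proof uses convex cocompactness and hence Mosher's theorem.

To prove the proposition we attach three special times to each of the $4g-4$ ideal triangles of a maximal lamination. If a straightened leaf crosses a level far from the special times, we find an infinite chain of triangles whose centers travel side by side for a long time. Hyperbolicity then pulls too many of these centers into one ball.

It follows that each simple closed curve is located at a time in $I$, well defined up to $L$. We show that two curves located on opposite sides of $t$, and far from $t$, intersect as often as their lengths at time $t$ allow, up to a factor $e^{O(L)}$. Kerckhoff's formula converts this into the distance bound.

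Several tools are borrowed. Ladders and their retractions are due to Mitra \cite{Mit}, and sections through centers of ideal triangles are used as in \cite{MS}. Assigning a time to each curve recalls the balance time of \cite{MM}, and the short curve in Lemma~\ref{core} is used as in \cite{Bo3}. The examples, in Section~\ref{s:ex}, exploit the product structure of the thin part, as do Rafi's geodesics that fail to fellow travel \cite{Ra}. They are analysed with blocks of the kind used in \cite{Ag,FSV}.

\section{Preliminaries}

\subsection{Coarse geometry}

A geodesic space is \emph{$\delta$--hyperbolic} if its geodesic triangles are $\delta$--slim. Suppose $\delta\ge1$. Rescaling by $1/\delta$ shows that quasigeodesics with fixed constants lie within $O(\delta)$ of geodesics. It also shows that polygons with a bounded number of such sides, ideal vertices allowed, are $O(\delta)$--slim, and that a quasi-isometry with fixed constants changes $\delta$ by a bounded factor.

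In Section~\ref{s:ex} we need the following criterion.

\begin{proposition}[{\cite[Proposition 3.1]{Bo2}}]\label{guess}
For each $h$ there is $k$ with the following property. Suppose that each pair of vertices $x,y$ of a connected graph lies in a connected subgraph $\mathcal L(x,y)$. Suppose that $\mathcal L(x,y)$ always lies in the $h$--neighborhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$, and has diameter at most $h$ when $d(x,y)\le1$. Then the graph is $k$--hyperbolic.
\end{proposition}

\subsection{Surface geometry and topology}\label{s:surf}

\paragraph{Lengths} A \emph{curve} is an isotopy class of essential simple closed curves. Weighted curves are dense in the measured foliation space $\MF$. For $X\in\T$ write $\len_X$ for hyperbolic length and $E_X=\Ext_X^{1/2}$ for the square root of extremal length. These functions and the intersection number $i$ are continuous on $\MF$. We use the following facts.
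\begin{itemize}
\item[(S1)] $e^{d_\T(X,Y)}=\max_{\mu}E_Y(\mu)/E_X(\mu)$ \cite{Ke}, and $i(\mu,\nu)\le E_X(\mu)E_X(\nu)$ \cite{Mi}.
\item[(S2)] A jointly filling pair $\mu,\nu$ is the pair of foliations of a quadratic differential on a unique $Y\in\T$, and $E_Y(\mu)^2=E_Y(\nu)^2=i(\mu,\nu)$ \cite{GM}. Replacing the pair by $e^s\mu,e^{-s}\nu$ moves $Y$ along a Teichm\"uller line.
\item[(S3)] $\len_Y\le e^{2d_\T(X,Y)}\len_X$ \cite{Wo}. For any $X,Y$ some curve $\alpha$ has $\len_Y\alpha\ge\len_X\alpha$ \cite[Theorem 3.1]{Th}.
\item[(S4)] Every $Y$ has a curve $c$ with $E_Y(c)\le4g$. Indeed the systole $\ell$ is at most $2\log(4g-2)$, and $\Ext\le\frac\ell2e^{\ell/2}$ \cite{Ma}.
\item[(S5)] If $X$ has systole at least $\eps\in(0,1]$, then $\len_X/\sqrt{4\pi g}\le E_X\le C\len_X/\eps$ with $C$ universal.
\end{itemize}
The first inequality of (S5) comes from the definition of extremal length. For the second, $E_X(\alpha)$ is the length of $\alpha$ in the metric of a quadratic differential of norm one. The mean value inequality on discs of radius $\eps/2$ bounds that metric by $C/\eps$ times the hyperbolic metric.

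\paragraph{Laminations} Call a geodesic lamination \emph{finite} if it has finitely many leaves. Each end of a nonclosed leaf then spirals onto a closed leaf. A finite lamination extends to a finite \emph{maximal} one, whose complement consists of $4g-4$ ideal triangles \cite{CEG}. The inscribed disc of an ideal triangle has radius $\log\sqrt3>1/2$. Hence centers of disjoint ideal triangles are more than $1$ apart, and we have:
\begin{itemize}
\item[(S6)] If three disjoint geodesics in $\mathbf H^2$ meet a closed ball of radius $1/2$, then one of them separates the other two.
\end{itemize}

\paragraph{Lifts} A tangent vector to $\T$ of Teichm\"uller norm $\rho$ has a harmonic Beltrami representative of supremum norm at most $3\rho$. By Ahlfors' lemma \cite{Ah}, the corresponding variation $\dot h$ of the hyperbolic metric is trace free, with $-6\rho h\le\dot h\le6\rho h$. Integration gives the $3\rho$--lift mentioned in the introduction. In particular, points of $\T$ at bounded distance are uniformly bilipschitz equivalent by a map isotopic to the identity.

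\begin{lemma}\label{change}
Let $h_t$ be a $K$--lift, and let $h'_t$ be piecewise Riemannian metrics satisfying \eqref{eq:lift}. Suppose there are $K$--bilipschitz maps $(S,h'_t)\to(S,h_t)$ homotopic to the identity. Then the two bundles are quasi-isometric, with constants depending only on $K$.
\end{lemma}

\begin{proof}
Lift the maps to maps $f_t$ of $\widetilde S$ that commute with $\pi_1S$. If $|s-t|\le1$, then $f_sf_t^{-1}$ is a uniformly bilipschitz map of the hyperbolic plane $(\widetilde S,h_t)$ that fixes the circle at infinity. It therefore moves points a bounded distance. So $(p,t)\mapsto(f_tp,t)$ and its inverse are uniformly coarse lipschitz.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Setting up the proof}

Fix a $K$--lift whose bundle $\Hb$ is $\delta$--hyperbolic. In this section $C$ denotes a constant that depends only on $K$ and may change from one occurrence to the next. Constants with subscripts are fixed, and also depend only on $K$. We abbreviate $\len_{\gamma(t)}$ and $E_{\gamma(t)}$ to $\len_t$ and $E_t$.

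The space $\Hb$ is proper and geodesic; its metric is denoted $d$. The \emph{height} of $(p,t)$ is $t$. Height is $1$--lipschitz and invariant under $\pi_1S$. The fiber $\Hb_t$ has its own hyperbolic metric $d_t$, and by \eqref{eq:lift}
\begin{equation}\label{eq:dist}
d\le d_t\le d\,e^{Kd}\qquad\text{on }\Hb_t.
\end{equation}

A \emph{line} $l$ is a pair of distinct points of the circle $\partial\widetilde S$. It determines a geodesic $l_t$ in each fiber, and a \emph{ladder} $\Lad(l)=\bigcup_tl_t$. Let $r_l\colon\Hb\to\Lad(l)$ be the fiberwise nearest point projection. A \emph{section} is a continuous path $z(t)\in\Hb_t$ with $d(z(s),z(t))\le C_0(|s-t|+1)$. Sections are uniform quasigeodesics.

For $|s-t|\le1$ the identity $\Hb_s\to\Hb_t$ is $e^K$--bilipschitz. Up to bounded error it therefore preserves geodesics, projections to geodesics, and centers of ideal triangles. So for suitable $C_0$ the following are sections: the path $t\mapsto r_l(p,t)$; the center $z_\Delta(t)$ of an ideal triangle $\Delta$; and the foot of the perpendicular to $l_t$ from a fixed ideal point.

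\begin{lemma}\label{ladder}
Let $l$ be a line.
\begin{enumerate}
\item The map $r_l$ is continuous, and $d(r_lx,r_ly)\le C(d(x,y)+1)$.
\item Each point of $\Lad(l)$ lies on a section contained in $\Lad(l)$.
\item A geodesic of $\Hb$ with endpoints in $\Lad(l)$ stays within $C\delta$ of $\Lad(l)$.
\item If $p,q\in l_t$, then the segment of $l_t$ between them lies within $C(d(p,q)+1)$ of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the preceding paragraph. By (1), any $x,y\in\Lad(l)$ are joined in $\Lad(l)$ by a chain of at most $d(x,y)+1$ steps of length at most $C$. A chain with the fewest steps is a uniform quasigeodesic, which gives (3).

For (4), let $y$ lie between $p$ and $q$, and take a section $z\subset\Lad(l)$ through $y$. The image under $r_l$ of a geodesic $[p,q]$ crosses $z$, at some $z(s)$ with $|s-t|\le d(p,q)$. This point is within $C(d(p,q)+1)$ of both $p$ and $y$.
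\end{proof}

\subsection{Flaring}

\begin{lemma}\label{converge}
Let $s\le t\le s'$ and $\tau=\min\{t-s,s'-t\}$. Let $z_0,\dots,z_N$ be sections over $[s,s']$, with consecutive ones within distance $R$ at both times $s$ and $s'$.
\begin{enumerate}
\item $d(z_0(t),z_1(t))\le C(R+\delta)$.
\item If $N\le2^k$ and $\tau\ge C(R+(k+1)\delta)$, then $d(z_0(t),z_N(t))\le C_*\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By slimness of quadrilaterals, $z_0(t)$ is within $C\delta$ either of some $z_1(t')$ or of one of the two sides of length at most $R$. In the first case $|t-t'|\le C\delta$, and in the second $\tau\le R+C\delta$. This proves (1), and (2) for $k=0$.

Now induct on $k$. If both halves of the chain have endpoints within $C_*\delta$ throughout an interval, then $z_0$ and $z_N$ are within $2C_*\delta$ there. By the case $k=0$ they are within $C_*\delta$ once $C\delta$ is removed from each end of the interval.
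\end{proof}

\begin{lemma}\label{flare}
For $s,t,s',\tau$ as above and any curve $\alpha$,
\[\len_t\alpha\le e^{C\delta-\tau/(C\delta)}(\len_s\alpha+\len_{s'}\alpha).\]
\end{lemma}

\begin{proof}
Let $l$ be an axis of $\alpha$. The feet of perpendiculars from the ideal points on one side of $l$ are sections, and they occur in the same order on every $l_t$. Use them to cut $n$ periods of $l$ into $N\le n(\len_s\alpha+\len_{s'}\alpha)+2$ pieces, each of length at most $1$ at both times $s$ and $s'$.

Group the pieces into blocks of $2^k$, where $k$ is the largest integer allowed by Lemma~\ref{converge}(2). If no $k$ is allowed, take $k=0$ and use Lemma~\ref{converge}(1). By \eqref{eq:dist} each block has length at most $e^{C\delta}$ at time $t$. Thus $n\len_t\alpha\le e^{C\delta}(2^{-k}N+1)$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $t$ be the midpoint of $[s,s']$. By (S3) some curve has $\len_t\alpha\ge\len_s\alpha$. Lemma~\ref{flare} gives
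\[\len_{s'}\alpha\ge\bigl(e^{(s'-s)/(C\delta)-C\delta}-1\bigr)\len_s\alpha,\]
and Wolpert's inequality in (S3) finishes the proof.
\end{proof}

\subsection{Coboundedness}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $1\ne c\in\pi_1S$ have axis $l$, and let $R\ge1$. Suppose that $\len_sc\le e^{-R-K-1}$ for all $s$ in an interval $J$. If $p$ is at distance $r$ from $l_s$, then
\[\sinh\bigl(d_s(p,cp)/2\bigr)=\cosh r\,\sinh(\len_sc/2).\]
This formula and \eqref{eq:lift} show that $f(p,s)=\log d_s(p,cp)$ is $(K+1)$--lipschitz on $\Hb$. They also show that $f(p,s)-\log\len_sc=r+O(1)$ wherever $d_s(p,cp)\le1$.

Fix an ideal point not on $l$. On the perpendicular ray from $l_s$ to this point, let $z(s)$ be the foot and let $z'(s)$ be the point at distance $R$. By the last estimate, moving $z'(s)$ horizontally for time at most $1$ changes its distance from the axis by at most $C$. It also stays within $C$ of the perpendicular ray. So $z'$ is a section over $J$, with a constant independent of $R$, which we may assume is $C_0$.

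Comparing values of $f$ gives $R/C-C\le d(z(s),z'(s))\le R$ on $J$. Take $R$ to be a multiple of $\delta$ for which the lower bound exceeds $C_*\delta$. Lemma~\ref{converge}(2) then shows that $J$ has length less than $C\delta$. So each interval of length $C\delta$ contains a time at which $\len_sc\ge e^{-C\delta}$, and \eqref{eq:lift} gives the claim.
\end{proof}

If $I$ is too short for (1) to apply, then $\gamma$ has length at most $C\delta$, and (3) and (4) are trivial. From now on we may therefore fix a lower bound $\eps$ for the systole, with $e^{-C\delta}\le\eps\le1$. Put
\[\Theta=\delta\min\{\delta,\log(g\delta/\eps)\}\ge\delta.\]
It remains to prove (3) with $A=Cg\Theta$.

\begin{lemma}\label{translate}
If $1\ne c\in\pi_1S$, $x\in\Hb$ and $m\ge1$, then $d(x,c^mx)\ge m\eps/C-1$.
\end{lemma}

\begin{proof}
Let $l$ be the axis of $c$ and let $z$ be a section in $\Lad(l)$. For $x\in\Hb_s$ let $f(x)$ be the signed distance from $z(s)$ to $r_lx$ along $l_s$, divided by $\len_sc$. Then $f(cx)=f(x)+1$. Let $x'\in\Hb_{s'}$ satisfy $d(x,x')\le1$. If $r_lx$ lies between $c^kz(s)$ and $c^{k+1}z(s)$, then $r_lx'$ lies within $C$ of the segment from $c^kz(s')$ to $c^{k+1}z(s')$. So $|f(x)-f(x')|\le C/\eps$, and the lemma follows.
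\end{proof}

Every nontrivial element of $\pi_1S$ is thus loxodromic on $\Hb$. Call its fixed points in $\partial\widetilde S$ \emph{periodic}. A fiber ray to a periodic point is a quasigeodesic of $\Hb$, with constants that we do not need to control. Distinct periodic points give distinct points of $\partial\Hb$, because the action on $\Hb$ is proper. So a line $l$ with periodic ends has a \emph{straightening} $l^*$, a geodesic of $\Hb$ at finite distance from each $l_t$. Any two straightenings of $l$ are within $C\delta$.

\begin{lemma}\label{straight}
The geodesic $l^*$ lies within $C\delta$ of $\Lad(l)$, and every section in $\Lad(l)$ passes within $C\delta$ of $l^*$.
\end{lemma}

\begin{proof}
The first claim is a limit of Lemma~\ref{ladder}(3). It implies that $r_l$ moves the points of $l^*$ by at most $C\delta$. The path $r_l(l^*)$ runs from one end of the ladder to the other at bounded height, so it crosses the section.
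\end{proof}

\subsection{The width of a lamination}

\begin{proposition}\label{width}
There is a number $L$, with $g\Theta\le L\le Cg\Theta$, such that for every finite lamination $\Lambda$ the heights of all points on the straightened leaves of $\widetilde\Lambda$ lie in an interval of length $L$.
\end{proposition}

We may assume that $\Lambda$ is maximal. A \emph{triangle} will mean a complementary triangle of $\widetilde\Lambda$.

Let $\xi$ be a vertex of a triangle $\Delta$. As a point of $\partial\Hb$ it is not an end of $z_\Delta$, since rays to $\xi$ have bounded height. Take a limit of shortest segments from $z_\Delta$ to points tending to $\xi$. This gives a time $u\in I$ and a ray from $z_\Delta(u)$ to $\xi$, every point of which has $z_\Delta(u)$ as a nearest point on $z_\Delta$. We make these choices equivariantly and call $u$ a \emph{special time} of $\Delta$. Let $n_\Delta(t)$ be the distance from $t$ to the nearest of the three special times of $\Delta$. A side of $\Delta$ \emph{straddles} $t$ if $t$ lies between the special times of its two ends.

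\begin{lemma}\label{special}
Let $l$ be a side of $\Delta$.
\begin{enumerate}
\item If $l$ straddles $t$ and $n_\Delta(t)\ge C\delta$, then $l^*$ passes within $C\delta$ of $z_\Delta(t)$.
\item If $x\in l^*$, $d(x,z_\Delta(t))\le R$ and $n_\Delta(t)\ge2R+C\delta$, then $l$ straddles $t$ and $x$ is within $C\delta$ of $z_\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be the special times of the ends of $l$. The two rays, the arc $z_\Delta[u_1,u_2]$ and $l^*$ form a $C\delta$--slim quadrilateral. If the ray from $z_\Delta(u_j)$ comes within $R'$ of $z_\Delta(t)$, then $|t-u_j|\le2R'$ by the nearest point property. This proves (1). In (2) it shows that $x$ is within $C\delta$ of $z_\Delta(s)$ for some $s$ between $u_1$ and $u_2$. Since $|s-t|\le R+C\delta<n_\Delta(t)$, the time $t$ also lies between them.
\end{proof}

Let $T\ge\delta$ be a parameter, and let $C_2$ be a large constant, to be fixed in the next proof. Call $t$ \emph{good} if
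\begin{equation}\label{eq:good}
\sum_{\Delta}e^{-n_\Delta(t)/4}\le e^{-C_2T},
\end{equation}
where the sum runs over the $4g-4$ orbits of triangles. In that case $n_\Delta(t)\ge4C_2T$ for all $\Delta$.

Outside the $4C_2T$--neighborhood of the $12g-12$ special times, the left side of \eqref{eq:good} has integral at most $96ge^{-C_2T}$. Hence
\begin{equation}\label{eq:bad}
\text{the set of times that are not good has measure at most }CgT.
\end{equation}

\begin{lemma}[The next triangle]\label{next}
Let $t$ be good, let $l$ be a leaf, and let $x\in l^*$ have height within $T$ of $t$. On each side of $l$ there is a triangle $\Delta$ such that:
\begin{enumerate}
\item the side of $\Delta$ facing $l$, which may be $l$ itself, straddles $t$;
\item the segment of $l^*$ of radius $T$ about $x$ lies within $C\delta$ of $z_\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{straight} and~\ref{ladder}(2), some $y_0\in l_t$ is within $CT$ of $x$. Let $C_1$ be large, and let $y_-,y_+$ be the first and last points of $l_t$ in the closed $d$--ball of radius $C_1T$ about $x$. The segment $\sigma\subset l_t$ between them has length at least $10$. By Lemma~\ref{ladder}(4) it lies within $CC_1T$ of $x$.

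Let $\mathcal L$ consist of $l$ and those leaves on the chosen side of $l$ that meet both of the closed $d_t$--balls of radius $1/2$ about $y_\pm$.

\emph{Step 1: if $m\in\mathcal L$, then the segment of $l^*$ of radius $T$ about $x$ lies within $C\delta$ of $m^*$.}
Let $\xi,\xi'$ be the ends of $l$ and $m$ beyond $y_-$. Suppose that they differ, and let $k$ be the line joining them. The projection of $k_t$ to $l_t$ lies within $1/2$ of the ray from $y_-$ to $\xi$. It is therefore at distance at least $C_1T-1$ from $x$.

If $k^*$ came within $T+C\delta$ of $x$, then by Lemmas~\ref{straight} and~\ref{ladder}(2) some $p\in k_t$ would be within $CT$ of $y_0$. Then $r_lp$ would be within $CT$ of $x$. These constants do not involve $C_1$, so this is impossible once $C_1$ is large. The same holds at the other end, and slimness of the ideal quadrilateral proves Step~1. We now fix $C_1$.

\emph{Step 2: on the chosen side there is a triangle $\Delta$ whose side facing $l$ belongs to $\mathcal L$, and for which $d_t(z_\Delta(t),\sigma)\le n_\Delta(t)/4+C$.}
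We work in the plane $\Hb_t$. By (S6) the compact set $\mathcal L$ is linearly ordered by separation from $l$. Let $l'$ be its last element.

Suppose first that $l'$ passes within $1/4$ of both $y_\pm$. Then no leaves accumulate on $l'$ from the far side, so $l'$ bounds a triangle $\Delta$ on that side. Neither of the other two sides of $\Delta$ is in $\mathcal L$. But along each of the two rays of $l'$ at distance more than $10$ from the center of $\Delta$, one of those sides is within $1/4$ of $l'$. Hence the center is within $C$ of $\sigma$.

Suppose instead that $l'$ misses the ball of radius $1/4$ about, say, $y_-$. Half of this ball lies between $l$ and $l'$, and the image of this half in $S$ has area at least $\eps^2/C\ge e^{-CT}$. The lamination has area zero, and the part of an ideal triangle at distance more than $r$ from its center has area at most $Ce^{-r}$. So if $C_2$ is large, \eqref{eq:good} shows that the half ball contains a point of some triangle $\Delta$ within $n_\Delta(t)/4$ of its center. The side of $\Delta$ facing $l$ meets the ball. By (S6) it equals $l$ or separates $l$ from $l'$, so it belongs to $\mathcal L$.

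\emph{Step 3.} Let $m$ be the side of $\Delta$ facing $l$. By Steps 1 and 2, each point of the segment in (2) is within $C\delta$ of a point of $m^*$ whose distance from $z_\Delta(t)$ is at most $R=n_\Delta(t)/4+CT$. If $C_2$ is large, then $n_\Delta(t)\ge2R+C\delta$, and Lemma~\ref{special}(2) gives both conclusions.
\end{proof}

\begin{lemma}\label{chain}
If some straightened leaf has a point whose height is within $T$ of a good time $t$, then $T\le C_3\Theta$.
\end{lemma}

\begin{proof}
We may assume that $T/\delta$ is large. Lemma~\ref{next} gives a triangle $\Delta_1$ with a side straddling $t$. Suppose that $\Delta_k$ has been found, with a side that straddles $t$ and faces the previous leaf. The third special time of $\Delta_k$ lies on one side of $t$, so a second side $l_k$ straddles $t$. By Lemma~\ref{special}(1) there is $x_k\in l_k^*$ within $C\delta$ of $z_{\Delta_k}(t)$. Apply Lemma~\ref{next} to $l_k$ and $x_k$, on the side away from $\Delta_k$, to obtain $\Delta_{k+1}$. The half planes beyond the $l_k$ are strictly nested, so the triangles $\Delta_k$ are all distinct.

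Write $z_k=z_{\Delta_k}$. The segment of $l_k^*$ of radius $T$ about $x_k$ lies within $C\delta$ of $z_k$ by Lemma~\ref{special}(2), and within $C\delta$ of $z_{k+1}$ by Lemma~\ref{next}. Since $z_k$ is a uniform quasigeodesic, the endpoints of this segment have heights on opposite sides of $t$, each at least $T/C$ from $t$. By Lemma~\ref{converge}(1),
\begin{equation}\label{eq:chain}
d(z_k(s),z_{k+1}(s))\le C\delta\qquad\text{whenever }|s-t|\le T/C.
\end{equation}
All these constants are independent of $k$. We draw two conclusions.

First, Lemma~\ref{converge}(2) puts the points $z_k(t)$ with $k\le2^{T/(C\delta)}$ in a ball of radius $C_*\delta$. They are more than $1$ apart in $\Hb_t$, so a unit ball of $\Hb$ contains at most $C$ of them. By \eqref{eq:lift}, each ball of radius $2$ in $\Hb$ is covered by $C$ unit balls, so a ball of radius $C_*\delta$ is covered by $e^{C\delta}$ unit balls. Hence $T\le C\delta^2$.

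Second, there are $j<k\le4g-3$ and $1\ne c\in\pi_1S$ with $\Delta_k=c\Delta_j$. Translates of $z_j,\dots,z_k$ form a chain from $z_j$ to $c^mz_j$ with at most $4gm$ steps, each satisfying \eqref{eq:chain}. If $T\ge C\delta\log(4gm)$, then Lemma~\ref{converge}(2) gives $d(z_j(t),c^mz_j(t))\le C_*\delta$. This contradicts Lemma~\ref{translate} when $m=\lceil C\delta/\eps\rceil$. Hence $T\le C\delta\log(g\delta/\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{width}]
Call two leaves of $\Lambda$ adjacent if they have lifts with a common ideal endpoint. The three sides of a triangle are adjacent, and a closed leaf is adjacent to the leaves that spiral onto it. Since $S$ is connected, so is the adjacency graph. Asymptotic geodesics of $\Hb$ come within $C\delta$ of each other. So the set of heights in the proposition has no gap longer than $C\delta$.

Take $T$ to be a constant multiple of $\Theta$ that exceeds both this gap and $C_3\Theta$. By Lemma~\ref{chain}, no time in the convex hull of the set of heights is good. Now apply \eqref{eq:bad}.
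\end{proof}

We enlarge $L$ by a constant factor so that it dominates the error terms $C\delta$ below.

\subsection{Intersection numbers}

For each curve $\alpha$, let $u(\alpha)\in I$ be the height of some point on a straightened axis $\alpha^*$. If $\alpha$ is a leaf of a finite lamination, then all straightened leaves of that lamination have heights within $L$ of $u(\alpha)$. In particular, disjoint curves satisfy $|u(\alpha)-u(\beta)|\le L$.

\begin{lemma}\label{min}
If $t$ lies between $a\in I$ and $u(\alpha)$, then $\len_t\alpha\le e^{CL}\len_a\alpha$.
\end{lemma}

\begin{proof}
Let $x\in\alpha^*$ have height $u=u(\alpha)$. A geodesic from $x$ to $\alpha^nx$ stays within $C\delta$ of $\alpha^*$, so its heights are within $2L$ of $u$. Its length is at most $n\len_a\alpha$ plus a term independent of $n$. Pushing it into $\Hb_u$ and letting $n\to\infty$ gives $\len_u\alpha\le e^{2KL}\len_a\alpha$. Now apply Lemma~\ref{flare} to the interval between $a$ and $u$.
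\end{proof}

\begin{lemma}\label{arcs}
If $u(\alpha)$ and $u(\beta)$ lie on opposite sides of $t$, each at least $2L$ from $t$, then $i(\alpha,\beta)\ge e^{-C\delta}\len_t\alpha$.
\end{lemma}

\begin{proof}
By symmetry assume $u(\alpha)<t<u(\beta)$. The curves intersect. Realize them as geodesics for $h_t$, and choose an arc of $\alpha-\beta$ of length at least $\len_t\alpha/i(\alpha,\beta)$. Spinning its ends around $\beta$ gives a simple geodesic, which together with $\beta$ forms a finite lamination.

A lift of the arc lies within $C$ of the union of three leaves, namely two lifts of $\beta$ and the spun leaf asymptotic to both. So a subarc containing at least a third of its length has endpoints $p,q$ within $C$ of a single leaf $m$. It suffices to prove $d(p,q)\le C\delta$, by \eqref{eq:dist}.

Let $\alpha^*$ be the straightening of the axis through $p$ and $q$. Its heights are at most $t-L$, and those of $m^*$ are at least $t+L$. Using Lemma~\ref{straight}, join $p$ to $q$ by a path $P$ that descends along a section, jumps to $\alpha^*$, follows $\alpha^*$, jumps to a section, and ascends to $q$. Build $P'$ in the same way from $m$, ascending first.

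Each path consists of boundedly many uniform quasigeodesics. So the midpoint of a geodesic $[p,q]$ is within $C\delta$ of both. The heights on $P$ are at most $t$ and those on $P'$ are at least $t$. Hence the midpoint is within $C\delta$ of a point of $P$ of height at least $t-C\delta$. Such a point lies on one of the two sections, within $C\delta$ of $p$ or $q$. Thus $d(p,q)\le C\delta$.
\end{proof}

\begin{lemma}\label{core}
If $u(\alpha)\le t-4L$ and $u(\beta)\ge t+4L$, then $i(\alpha,\beta)\ge e^{-CL}\len_t\alpha\,\len_t\beta$.
\end{lemma}

\begin{proof}
No curve is disjoint from both $\alpha$ and $\beta$, so they jointly fill. Put $\bar\alpha=\alpha/\len_t\alpha$ and $\bar\beta=\beta/\len_t\beta$. Let $Y$ be the surface that (S2) assigns to this pair, and let $c$ be the curve given by (S4). By (S1),
\[\max\{i(c,\bar\alpha),i(c,\bar\beta)\}\le4g\,i(\bar\alpha,\bar\beta)^{1/2}.\]
If $u(c)\ge t$, then Lemma~\ref{arcs} at time $t-2L$, with \eqref{eq:lift}, gives $i(c,\bar\alpha)\ge e^{-CL}$. If $u(c)\le t$, the same lemma at time $t+2L$ gives $i(c,\bar\beta)\ge e^{-CL}$. Since $L\ge g$, the factor $4g$ is absorbed.
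\end{proof}

\begin{proposition}\label{ineq}
There is $B$, with $1\le B\le CL$, for which the following holds. Let $a<t<b$ lie in $I$, and let $\mu,\nu\in\MF$ satisfy $E_t(\mu)>e^BE_a(\mu)$ and $E_t(\nu)>e^BE_b(\nu)$. Then for every $\omega\in\MF$,
\[\frac{i(\omega,\mu)}{E_t(\mu)}+\frac{i(\omega,\nu)}{E_t(\nu)}\ge e^{-B}E_t(\omega).\]
\end{proposition}

\begin{proof}
The hypotheses are open and the conclusion is closed, and both are homogeneous. So we may assume that $\mu,\nu,\omega$ are curves. By (S5), $E_s$ and $\len_s$ agree up to a factor $e^{CL}$.

Suppose that $u(\mu)\ge t-8L$. Lemma~\ref{min}, applied at time $t-8L$ if that time exceeds $a$, together with \eqref{eq:lift} gives $\len_t\mu\le e^{CL}\len_a\mu$. This is excluded when $B$ is a large multiple of $L$. So $u(\mu)<t-8L$, and likewise $u(\nu)>t+8L$.

If $u(\omega)\ge t$, apply Lemma~\ref{core} to $\mu,\omega$ at time $t-4L$. Otherwise apply it to $\omega,\nu$ at time $t+4L$. Returning to time $t$ costs a factor $e^{CL}$, which we absorb by enlarging $B$.
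\end{proof}

\subsection{Locating the geodesic}

\begin{proof}[Proof of Theorem \ref{main}(3) and (4)]
Let $G$ be the geodesic segment from $\gamma(a)$ to $\gamma(b)$, and let $d_0$ be its length. For $t\in[a,b]$ put $d_1=d_\T(\gamma(a),\gamma(t))$ and $d_2=d_\T(\gamma(t),\gamma(b))$. We claim that $\gamma(t)$ is within $3B$ of $G$. We may assume that $d_1,d_2>3B$.

By (S1) choose $\mu,\nu$ with $E_t(\mu)=e^{d_1}E_a(\mu)$ and $E_t(\nu)=e^{d_2}E_b(\nu)$. Proposition~\ref{ineq} with $\omega=\nu$, and (S1) again, give
\[e^{d_1+d_2-B}E_a(\mu)E_b(\nu)\le i(\mu,\nu)\le e^{d_0}E_a(\mu)E_b(\nu).\]
Therefore
\begin{equation}\label{eq:reverse}
d_0\ge d_1+d_2-B.
\end{equation}

Let $\lambda^\mp$ be the two foliations of $G$, labelled so that $E_b(\lambda^-)=e^{d_0}E_a(\lambda^-)$ and $E_a(\lambda^+)=e^{d_0}E_b(\lambda^+)$. By (S1) and \eqref{eq:reverse},
\[E_t(\lambda^-)\ge e^{d_0-d_2}E_a(\lambda^-)>e^BE_a(\lambda^-),\]
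and similarly $E_t(\lambda^+)>e^BE_b(\lambda^+)$. So Proposition~\ref{ineq} applies to $\lambda^-,\lambda^+$.

Scale these foliations so that $i(\lambda^-,\lambda^+)=1$ and $E_t(\lambda^-)=E_t(\lambda^+)$. The common value is at least $1$ by (S1). The point $Y$ given by (S2) lies on the line containing $G$, and $E_Y(\lambda^\pm)=1$. For every $\omega$,
\[2E_Y(\omega)\ge i(\omega,\lambda^-)+i(\omega,\lambda^+)\ge e^{-B}E_t(\omega).\]
Hence $d_\T(\gamma(t),Y)\le B+\log2\le2B$. If $Y$ lay beyond $\gamma(b)$, then $d_0\le d_1+2B$, and \eqref{eq:reverse} would give $d_2\le3B$. The other end is symmetric. So $Y\in G$, which proves the claim.

Conversely, a point of $G$ divides it into two subsegments. Since $[a,b]$ is connected, some $\gamma(t)$ is within $3B$ of both subsegments, and hence within $6B$ of the point. The Hausdorff distance is therefore at most $6B\le Cg\Theta$.

If $I$ is unbounded, let $[a,b]$ exhaust $I$, keeping any finite endpoint fixed. The segments $G$ meet a fixed ball, so a subsequence converges to a ray or line. By (2) the map $\gamma$ is proper, so the bound passes to the limit.
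\end{proof}

\section{Paths far from their geodesics}\label{s:ex}

We now prove Theorem~\ref{sharp}. In this section $C$ and $c>0$ denote universal constants, $D$ is large, and
\[n=g-1,\qquad N=Dw.\]
The surface will be a chain of $n$ pieces separated by short curves. A curve whose length changes at logarithmic rate $1/D$ can stay short for a time comparable to $N$. During that time the pieces on its two sides evolve independently, so one can get ahead of the other. These leads add up along the chain.

\subsection{The construction}

Let $Q$ be the thrice punctured sphere, truncated along horocycles of length $1$. An \emph{annulus of depth $\phi\ge1$} is $[-1,1]\times\R/\Z$ with the metric
\[\phi^2dr^2+e^{2\phi(|r|-1)}d\theta^2.\]
Build $S$ from copies $Q_1,\dots,Q_{2n}$ of $Q$ as follows. Join $Q_{2i-1}$ to $Q_{2i}$ by one annulus, whose core we call a \emph{fast curve}. Join $Q_{2i}$ to $Q_{2i+1}$ by two annuli. Join the two remaining boundary circles of $Q_1$ by an annulus, and do the same for $Q_{2n}$. The cores that are not fast curves are called \emph{walls}. For any choice of depths, this \emph{standard metric} is uniformly bilipschitz to a hyperbolic metric in which the cores have lengths $e^{-\phi}$.

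Removing the wall annuli leaves four-holed spheres $F_1,\dots,F_n$. Removing the fast annuli leaves one- and two-holed tori $G_0,\dots,G_n$. The piece $F_i$ overlaps only $G_{i-1}$ and $G_i$.

For each of these three topological types $W$, fix a diffeomorphism $\psi_W$ supported in the interior of $W$. We require that $\psi_W$ take no core inside $W$ to a curve isotopic to such a core. We also require that $\psi_F$ be pseudo-Anosov on $F$; one more condition on $\psi_F$ is imposed below.

A \emph{move} on $W$ at an integer time $m$ takes place during $[m,m+\frac12]$. It interpolates linearly from the standard metric on $W$, with depths $1$, to its push-forward by $\psi_W$. Afterwards the pushed-forward structure is regarded as standard. Outside the moves, then, the metric is the push-forward of a standard metric by the product $\Phi_t$ of the moves made so far. Moves on pieces that do not overlap commute and may be simultaneous.

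Each core lives for an interval $[s,s']$ between two moves. During its life a fast curve has depth $1$, and a wall has depth
\[\phi(t)=1+\min\{t-s,s'-t\}/D.\]

We use two schedules. For $0\le i\le n$ and $k\in\Z$ with $k\equiv i\pmod 2$, make a move of \emph{index} $k$ on $G_i$ at time
\[\tau^0(i,k)=4Nk,\qquad\text{respectively}\qquad\tau^1(i,k)=4Nk+N\max\{0,i-|k|\}.\]
For each $i\ge1$ and each $k$, exactly one of $G_{i-1},G_i$ has a move of index $k$. In either schedule the next such move, of index $k+1$, comes between $2N$ and $6N$ later. Strictly between these two moves, make $N$ moves on $F_i$, at integer times spaced as evenly as possible.

Each schedule defines a family of metrics $h'_t$ that satisfies \eqref{eq:lift} with a universal constant. Let $\gamma^0,\gamma^1$ be the piecewise geodesic paths through the conformal classes of these metrics at integer times. They have $K$--lifts with $K$ universal. By Lemma~\ref{change}, their bundles are uniformly quasi-isometric to the bundles $\Hb'$ defined by $dt^2+h'_t$.

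The two schedules agree for $|k|\ge n$, and they perform overlapping moves in the same order. If we start them with the same marking, then $\gamma^0(t)=\gamma^1(t)$ for all large $|t|$. A wall lives for a time between $4N-1$ and $12N$, so its greatest depth is between $w$ and $1+6w$. This gives Theorem~\ref{sharp}(2) for both paths.

\subsection{The two paths are far apart}

Let $Y_i^k$ be the subsurface $\Phi_t(F_i)$ for $t$ between the adjacent moves of indices $k$ and $k+1$. It is the same in both schedules, because all other moves preserve $F_i$. From the start of the first of these two moves to the end of the second, the components of $\partial Y_i^k$ have extremal length at most $C$.

\begin{lemma}\label{growth}
If $k'>k$, then $i(\partial Y_i^k,\partial Y_i^{k'})\ge e^{cN(k'-k-1)}$.
\end{lemma}

\begin{proof}
Drop the subscript $i$, and realize all curves as geodesics in one hyperbolic metric. Put $x_j=i(\partial Y^k,\partial Y^j)$. Then $x_k=0$, and $x_{k+1}\ge1$ by the choice of $\psi_G$.

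Both $\partial Y^{j-1}$ and $\partial Y^{j+1}$ meet $Y^j$ in essential arcs. In the coordinates of $F$, these two arc systems come from a fixed finite list, except that $\psi_F^N$ is applied to the second. Their slopes are therefore at distance at least $cN$ in the Farey graph. Farey distance is at most logarithmic in intersection number. So every essential arc in $Y^j$ crosses one of the two systems at least $e^{cN}$ times.

The multicurve $\partial Y^k$ has at least $x_j/2$ arcs in $Y^j$. Hence $x_{j-1}+x_{j+1}\ge e^{cN}x_j/2$. The lemma follows by induction, with a smaller $c$.
\end{proof}

At any time along $\gamma^0$, the current subsurfaces $Y_1^k$ and $Y_n^k$ have the same index. At time $0$ along $\gamma^1$, the current index is within $2$ of $0$ for $i=1$, and within $2$ of $-n/5$ for $i=n$. So for any $s$ there is $i\in\{1,n\}$ for which the indices at $\gamma^1(0)$ and $\gamma^0(s)$ differ by at least $n/10-2$. For large $g$, Lemma~\ref{growth} and (S1) give
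\[d_\T(\gamma^1(0),\gamma^0(s))\ge cnN\qquad\text{for all }s.\]
Choose $a<0<b$ at which the paths agree. One of $\gamma^0[a,b]$ and $\gamma^1[a,b]$ is then at Hausdorff distance at least $cnN/2$ from the geodesic joining their common endpoints. This is Theorem~\ref{sharp}(3). It remains to prove that $\Hb'$ is $CD$--hyperbolic for both schedules.

\subsection{A negatively curved model}

Let $M=S\times\R$ with the metric $dt^2+h'_t$. The \emph{tube} of a core is the product of its annulus with its life. The tubes are uniformly separated solid tori. Their complement is a union of \emph{blocks} $W\times[m,m+\frac12]$, one for each move, and of products $Q\times J$ in which $J$ has length between $1/2$ and $14$.

Let $P$ be the set of cores inside $W$. The pants decompositions $P$ and $\psi_W(P)$ of $W$ share no curve. So by Thurston's hyperbolization theorem there is a maximally cusped hyperbolic structure on $W\times\R$, with cusps at $\partial W$, at $P$ on the bottom, and at $\psi_W(P)$ on the top; see \cite{KMS}. Its convex core is bounded by totally geodesic thrice punctured spheres. Removing cusp neighborhoods of a fixed small circumference leaves a copy of the block.

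Glue these convex cores along their boundaries in the pattern of the blocks, as in \cite{Ag}. The result is a complete hyperbolic manifold with one cusp for each tube. Only finitely many shapes of pieces occur. So the truncated manifold is uniformly bilipschitz to the complement of the tubes in $M$, with the products $Q\times J$ absorbed into collars.

Each cusp torus is a union of flat annuli of definite width, one for each block that touches the tube, and the meridian crosses all of them. The meridian of a wall tube therefore has length at least $cN$.

A fast tube touches at most three blocks, in one of finitely many patterns. Replace $\psi_F$ by its composition with a high power of the Dehn twist about the fast curve, applied first. This does not change the hyperbolic blocks, and it adds a large multiple of the longitude to the meridian of each fast tube. The new map is still pseudo-Anosov, since its trace on $F$ is a nonconstant affine function of the power. We fix $\psi_F$, independently of $g,D,w$, so that these meridians are longer than $7$.

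The Gromov--Thurston $2\pi$ theorem \cite{BH} replaces a cusp by a negatively curved solid torus whenever the meridian is longer than $2\pi$. Apply it in each cusp at the torus where the meridian has length exactly $7$. The local model is then the same in every cusp. We obtain a complete metric on $S\times\R$ of curvature at most $-\kappa$, with $\kappa>0$ universal.

Let $X$ be its universal cover, let $B_j\subset X$ be the lifts of the wall tubes, and let $X_0$ be the complement of their interiors. Let $Z_j\subset\Hb'$ be the corresponding lifts, with their path metrics. The fast tubes have finitely many shapes. So $X_0$ is uniformly bilipschitz, in path metrics, to the complement of the interiors of the $Z_j$, and we identify these two spaces.

Each $B_j$ has a hyperbolic collar, foliated by horospherical surfaces, of depth at least $\log(cN/7)$. We take $D$ so large that this depth exceeds the universal constants below. There are two consequences.
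\begin{itemize}
\item[(X1)] $B_j$ is the $1$--neighborhood of a convex set. Hence the nearest point projection $\pi_j\colon X\to B_j$ sends any geodesic that misses the interior of $B_j$, and any other $B_k$, to a set of diameter at most $C$. In particular, if $x,y\in X_0$ and $[x,y]$ meets $B_j$, then it enters and leaves within $C$ of $\pi_jx$ and $\pi_jy$.
\item[(X2)] Points of $\partial B_j$ at distance at most $C$ in $X$ are at bounded distance in $Z_j$. Points of $X_0$ at distance at most $C$ in $X$ are at bounded distance in $\Hb'$.
\end{itemize}

\subsection{Hyperbolicity of the bundle}

\begin{lemma}\label{tube}
Each $Z_j$ is $CD$--hyperbolic and lies within $7D$ of its boundary.
\end{lemma}

\begin{proof}
The metric on $Z_j$ is $dt^2+\phi^2dr^2+e^{2\phi(|r|-1)}d\theta^2$, where $\theta\in\R$ and $\phi=\phi(t)\le7D$. This gives the second claim. The projection to the strip $r=0$ is $1$--lipschitz and moves points by at most $7D$, so it suffices to treat that strip.

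If $m$ is the midpoint of the life of the wall, then $e^{-\phi(t)}$ is a constant multiple of $e^{|t-m|/D}$. After rescaling $\theta$, the strip is $2$--bilipschitz to a strip with metric $dt^2+\cosh^2((t-m)/D)\,d\theta^2$. This is a convex neighborhood of a geodesic in the plane of curvature $-1/D^2$.
\end{proof}

\begin{proposition}
The space $\Hb'$ is $CD$--hyperbolic.
\end{proposition}

\begin{proof}
For $x,y\in X_0$ let $[x,y]$ be the geodesic of $X$, and put $V(x,y)=[x,y]\cap X_0$. Form a path $P(x,y)$ in $\Hb'$ by replacing each passage of $[x,y]$ through a $B_j$ with a geodesic of $Z_j$. The sets $V(x,y)$ play the role of the transient points of \cite{Si}.

\emph{Step 1: $V(x,y)$ lies within $C$ of $V(x,z)\cup V(z,y)$.}
A point $v\in V(x,y)$ is within $C$, in $X$, of some $v'\in[x,z]\cup[z,y]$. If $v'\in X_0$, we are done by (X2). Otherwise $v'\in B_j$ for some $j$, and $v$ is within $C$ of $\pi_jv$. One of $[x,v]$ and $[v,y]$ misses the interior of $B_j$, so $v$ is within $C$ of $\pi_jx$ or $\pi_jy$. By (X1), these two points are within $C$ of the first and last points of $[x,z]\cup[z,y]$ in $B_j$. Now apply (X2).

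\emph{Step 2: $P(x,y)$ lies within $CD$ of $P(x,z)\cup P(z,y)$.}
By Step 1 we need only consider a passage through some $Z_j$. The triangle in $Z_j$ with vertices $\pi_jx,\pi_jy,\pi_jz$ is $CD$--slim. By (X1) and (X2), each of its sides is within Hausdorff distance $CD$ of the passage of the corresponding path, or has length at most $C$ if there is no such passage. This proves the claim unless both $P(x,z)$ and $P(z,y)$ miss $Z_j$. In that case the passage of $P(x,y)$ has bounded length, and Step 1 applies.

\emph{Step 3: $P(x,y)$ has diameter at most $C(R+1)$, where $R$ is the distance from $x$ to $y$ in $\Hb'$.}
The tubes are uniformly separated. So along a geodesic of $\Hb'$ there are points $x=x_0,\dots,x_m=y$ of $X_0$, with $m\le C(R+1)$, such that consecutive points are either within $1$ in $X$ or on the same $\partial B_j$. Each $V(x_i,x_{i+1})$ lies within $C$ of its endpoints. Repeated use of Step 1 puts $V(x,y)$ within $C(R+1)$ of $x$.

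For each $j$, define a map $\Hb'\to Z_j$ to be the identity on $Z_j$, to be $\pi_j$ on $X_0$, and to send the interior of each other $Z_k$ to a point of $\pi_j(\partial B_k)$. This map is uniformly coarse lipschitz, by (X1), (X2) and the fact that $\pi_j$ does not increase lengths. So the passage of $P(x,y)$ through $Z_j$ has length at most $C(R+1)$.

Finally, form the graph with vertex set $X_0$ in which two points are adjacent if they are within $30D$ in $\Hb'$. By Lemma~\ref{tube} it is uniformly quasi-isometric to $\Hb'$ rescaled by $1/D$. Let $\mathcal L(x,y)$ be the subgraph spanned by the vertices within $10D$ of $P(x,y)$; it is connected. Steps 2 and 3 verify the hypotheses of Proposition~\ref{guess} with a universal constant. So the graph is $C$--hyperbolic, and $\Hb'$ is $CD$--hyperbolic.
\end{proof}

This gives Theorem~\ref{sharp}(1) and completes the proof of that theorem.

\end{document}
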